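\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A converse to the nonlocal Evans-Krylov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\maketitle

\begin{abstract}
We consider integro-differential Bellman equations built from an arbitrary symmetric elliptic finite difference. We prove that they satisfy the Evans-Krylov theorem if and only if they satisfy the maximum principle. If one off-center weight is negative, however small, then in every dimension there are pointwise solutions whose fractional Laplacian is discontinuous almost everywhere. For homogeneous kernels, the Evans-Krylov estimate holds in all dimensions exactly when the order is at most two. We also construct concave equations of order four, with ellipticity ratio close to one, whose solutions are singular on sets of positive measure.
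\end{abstract}

\section{Introduction}

Evans \cite{E} and Krylov \cite{K} showed that concavity of a uniformly elliptic equation $F(D^2u)=0$ forces its solutions to be $C^{2,\alpha}$. Caffarelli and Silvestre \cite{CS2} obtained the corresponding $C^{\sigma+\alpha}$ estimate for integro-differential Bellman equations of order $\sigma\in(0,2)$. Their theorem was later extended to rough kernels by Serra \cite{Se} and to variable coefficients by Jin and Xiong \cite{JX}.

These results rest on ellipticity, concavity and the maximum principle. The examples of Nadirashvili and Vl\u{a}du\c{t} \cite{NV} show that concavity cannot be dropped. For second order equations the maximum principle follows from ellipticity, so its role cannot be tested. For nonlocal equations, and for equations of higher order, it is a separate hypothesis. The linear theory does not need it, and one may ask whether the concave theory does. In this paper we show that it does, and that within the families below there are no exceptions.

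We fix a symmetric finite difference
\begin{equation}\label{e:delta}
\delta u(x,y)=\sum_{i=-m}^m c_i\,u(x+iy),\qquad c_{-i}=c_i,\qquad \sum_i c_i=0 .
\end{equation}
We always assume that it is elliptic, in the sense that
\[ \psi(t):=-\sum_i c_i\cos(it)\ge0,\qquad \psi\not\equiv0 . \]
Averaging $\psi$ gives $c_0<0$. Let $r$ be the order of vanishing of $\psi$ at the origin, so that $|\delta u(x,y)|\le C\norm{u}_{C^r}\min(|y|^r,1)$. We say that $\delta$ is \emph{monotone} if $c_i\ge0$ for all $i\ne0$. In that case $r=2$.

The difference used in \cite{CS2} is $\delta_2u(x,y)=u(x+y)+u(x-y)-2u(x)$. The difference $\delta_2u(x,y)-\eps\,\delta_2u(x,2y)$ is elliptic but not monotone for $0<\eps\le1/4$. For $\eps=1/4$ it has $r=4$. Differences with $r>2$ are the ones that represent $(-\Delta)^{\sigma/2}$ for $\sigma\ge2$, see \cite{AJS}.

For $0<\sigma<r$ we study the equation
\begin{equation}\label{e:main}
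Iu(x):=\inf_{a\in\mathcal A}L_au(x)=\inf_{a\in\mathcal A}\int_{\R^n}\delta u(x,y)K_a(y)\dd y=0 .
\end{equation}
We call the family of kernels \emph{admissible} if they are even, smooth away from the origin, and
\begin{equation}\label{e:kernels}
\frac{\lambda}{|y|^{n+\sigma}}\le K_a(y)\le\frac{\Lambda}{|y|^{n+\sigma}},\qquad
|D^jK_a(y)|\le\frac{C_j}{|y|^{n+\sigma+j}}\quad(j\ge1),
\end{equation}
with positive constants independent of $a$. The symbol of $-L_a$ is $\int\psi(y\cdot\xi)K_a(y)\dd y$, which is comparable to $|\xi|^\sigma$. Thus \eqref{e:main} is concave, translation invariant and uniformly elliptic for every $\delta$.

We write $L_0$ for the operator with kernel $|y|^{-n-\sigma}$. It is a negative multiple of $(-\Delta)^{\sigma/2}$. We also write
\[ \D u(x)=\int_{\R^n}|\delta u(x,y)|\,|y|^{-n-\sigma}\dd y . \]
A \emph{solution} in $B_1$ is a bounded continuous function in $\R^n$ such that $\D u(x)<\infty$ and $Iu(x)=0$ at \emph{every} point of $B_1$. In particular, none of our examples depends on a weak interpretation of the equation.

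\begin{thm}\label{t:main}
Let $n\ge1$ and $0<\sigma<r$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every admissible family, every solution of \eqref{e:main} in $B_1$ belongs to $C^{\sigma+\alpha}(B_{1/2})$ for some $\alpha>0$.
\item[(ii)] The difference $\delta$ is monotone.
\end{enumerate}
\end{thm}

Condition (ii) says exactly that all operators with admissible kernels obey the maximum principle. That (ii) implies (i) is the theorem of Caffarelli and Silvestre. The new part is the converse, which we prove in a stronger form.

\begin{thm}\label{t:wild}
Assume that $\delta$ is not monotone. Let $n\ge1$ and $0<\sigma<r$.
\begin{enumerate}
\item[(a)] There are an admissible family and a solution $u$ of \eqref{e:main} in $B_1$ such that $\D u$ is bounded and, for almost every $x\in B_1$, the essential oscillation of $(-\Delta)^{\sigma/2}u$ in $B_s(x)$ does not tend to zero as $s\to0$. In particular $u$ is not $C^{\sigma+\alpha}$ in any ball, for any $\alpha>0$.
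\item[(b)] If $\sigma\le n$, there is a uniformly bounded sequence of smooth functions that is not equicontinuous in $B_{1/2}$, each of which solves an equation \eqref{e:main} in $B_1$, with the same constants in \eqref{e:kernels}.
\end{enumerate}
\end{thm}

Part (a) shows that the step from a bound of order $\sigma$ to a $C^{\sigma+\alpha}$ bound fails already on the line, and that no partial regularity remains. Part (b) shows that the H\"older estimate of \cite{CS1} fails too.

Suppose now that the kernels are homogeneous of degree $-n-\sigma$. Then the symbol of $-L_a$ is a positive multiple of $\int_{S^{n-1}}|\theta\cdot\xi|^\sigma K_a(\theta)\dd\theta$. The choice of $\delta$ becomes irrelevant and only the order matters. The estimate
\begin{equation}\label{e:EK}
\norm{u}_{C^{\sigma+\alpha}(B_{1/2})}\le C\norm{u}_{L^\infty(\R^n)}
\end{equation}
holds for $\sigma<2$ by \cite{CS2}, and for $\sigma=2$ by \cite{E,K}. Our next result shows that it holds in all dimensions for no other order.

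\begin{thm}\label{t:hom}
Let $2<\sigma<r$ and $\eps>0$. There are a dimension $n$, an admissible family of homogeneous kernels with $K_a\le(1+\eps)K_{a'}$ for all $a,a'$, and smooth solutions $u_k$ of the corresponding equation \eqref{e:main} in $B_1$, such that $u_k$ and $\D u_k$ are uniformly bounded but $\norm{u_k}_{C^{\sigma+\alpha}(B_{1/2})}\to\infty$ for every $\alpha>0$.
\end{thm}

For even integer orders we obtain singular solutions of partial differential equations.

\begin{thm}\label{t:pde}
Let $\sigma\ge4$ be an even integer and $\eps\in(0,1)$. There are a dimension $n$, a set $\mathcal A\subset[1-\eps,1+\eps]^n$ and a function $u\in C^{\sigma-1,1}(Q)$, $Q=(-1,1)^n$, such that the derivatives $\partial_j^\sigma u$ exist at every point,
\[ \inf_{a\in\mathcal A}\sum_{j=1}^na_j\,\partial_j^\sigma u=0\qquad\text{everywhere in }Q, \]
and $\partial_1^\sigma u$ is discontinuous on a set of measure at least $(1-\eps)|Q|$.
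\end{thm}

In the variational theory, the examples of De Giorgi \cite{DG} and Maz'ya \cite{M} show that the De Giorgi-Nash theorem does not extend to systems or to higher order equations. Those of M\"uller and \v{S}ver\'ak \cite{MS} show that critical points may be nowhere regular. The theorems above are counterparts of these for concave equations in nondivergence form. We are not aware of earlier examples of this kind.

We borrow several ideas. As in \cite{NV}, we build the function first and the equation afterwards. Periodic functions with prescribed frequencies were used by \v{S}ver\'ak \cite{Sv} to separate quasiconvexity from rank-one convexity. The addition of faster and faster waves with slowly varying amplitudes goes back to Nash \cite{N}. Jiang and Xu \cite{JXu} modified a kernel at successively smaller jump lengths to disprove the integral Aleksandrov-Bakelman-Pucci estimate. Their equation is linear, depends on $x$, and obeys the maximum principle. The main new ingredient here is Proposition \ref{p:profile}, which turns one negative weight into a smooth periodic solution of a Bellman equation.

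\section{A perturbation procedure}\label{s:wells}

In each construction we look for a function $u$ and operators $L_a$, indexed by the points of a torus, such that $L_au$ attains its minimum at $a$. In this section we show that this property is stable.

Let $\T=\R^d/\ell\Z^d$ with $\ell\ge1$, and let $|x-a|$ be the distance in $\T$. The norm $\norm{G}_{C^k}$ is the supremum of $|\partial_e^jG|$ over $j\le k$ and Euclidean unit vectors $e$. We call a smooth function $G$ on $\T\times\T$ a \emph{well} with constant $\gamma\in(0,1/2]$ if
\begin{equation}\label{e:well}
\norm{G}_{C^3}\le\frac1\gamma,\qquad G(a,x)-G(a,a)\ge\gamma\min(|x-a|^2,1).
\end{equation}
By compactness, a smooth $G$ is a well for some $\gamma$ if and only if each $G(a,\cdot)$ attains its minimum only at $a$ and has a positive definite Hessian there.

\begin{lemma}\label{l:stable}
Given $\gamma$ and $\eps\in(0,1/4)$, there is $\eta>0$, independent of $d$ and $\ell$, with the following property. Let $G$ be a well with constant $\gamma$, and let $H$ be smooth with $\norm{H-G}_{C^2}\le\eta$. Then $H(a,\cdot)$ has a unique minimum point $X(a)$, the map $X$ is a diffeomorphism of $\T$,
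\[ |X(a)-a|\le\eps,\qquad |DX(a)-\mathrm{Id}|\le\eps,\qquad |H(a,X(a))-G(a,a)|\le\eps, \]
and $H(X^{-1}(a),x)$ is a well.
\end{lemma}

\begin{proof}
By \eqref{e:well} we have $D_x^2G(a,a)\ge2\gamma\,\mathrm{Id}$, and so $D_x^2G\ge\gamma\,\mathrm{Id}$ for $|x-a|\le\gamma^2$. Any minimum point of $H(a,\cdot)$ satisfies $\gamma\min(|x-a|^2,1)\le2\eta$. For small $\eta$ it lies in the ball $|x-a|<\gamma^2$, where $D_x^2H\ge\frac\gamma2\mathrm{Id}$. Hence it is unique and nondegenerate, it depends smoothly on $a$, and $|X(a)-a|\le\sqrt{2\eta/\gamma}$. The two minimum values differ by at most $\eta$.

Differentiating $\nabla_xH(a,X(a))=0$, we get
\[ DX-\mathrm{Id}=-(D_x^2H)^{-1}\,(D_x^2H+D_a\nabla_xH). \]
Differentiating $\nabla_xG(a,a)=0$, we see that $D_x^2G+D_a\nabla_xG$ vanishes on the diagonal. Therefore
\[ |DX-\mathrm{Id}|\le\frac C\gamma\Big(\frac{|X(a)-a|}\gamma+\eta\Big)\le\eps \]
for small $\eta$. The map $X$ lifts to the identity plus a periodic contraction, so it is a diffeomorphism.
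\end{proof}

\section{There is no estimate above order two}\label{s:hom}

When $\sigma>2$, the symbols $|\theta\cdot\xi|^\sigma$ can isolate almost $d^{\sigma/2}$ frequencies in $\R^d$, which is many more than $d$. The same exponent governs Euclidean sections of $\ell^\sigma$ balls \cite{FLM}. We combine this with the approximation of a positive definite function by random plane waves, as in \cite{RR}.

\begin{prop}\label{p:waves}
Let $\sigma>2$ and $0<\eps<1/4$. There are integers $d,N$, nonzero vectors $\xi_1,\dots,\xi_N\in\Z^d$ and numbers $\varphi_1,\dots,\varphi_N$ such that, with
\[ \theta_j=\frac{\xi_j}{|\xi_j|^2},\qquad U_l(x)=\frac2{\eps N}\cos(\xi_l\cdot x+\varphi_l), \]
the following holds.
\begin{enumerate}
\item[(i)] $\sum_{j\ne l}|\theta_j\cdot\xi_l|^\sigma<\eps$ for every $l$.
\item[(ii)] For every $\bar x\in\R^d$ there are $w_0,\dots,w_N\in[1-\eps,1+\eps]$ such that
\begin{equation}\label{e:touch}
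w_0+\sum_{l=1}^Nw_lU_l(x)\ge0\quad\text{in }\R^d,\qquad\text{with equality at }\bar x .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Fix $1<\tau<\sigma/2$ and let $N=\lfloor d^\tau\rfloor$. We choose all phases and all coordinates of the frequencies independently. Each $\varphi_l$ is uniform in $[0,2\pi]$. Each coordinate of $\xi_l$ equals $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. We show that (i) and (ii) hold with probability tending to one as $d\to\infty$.

By Hoeffding's inequality, with such probability we have $|\xi_j|^2\ge d/4$ and $|\xi_j\cdot\xi_l|\le C\sqrt{d\log d}$ for all $j\ne l$. The sum in (i) is then at most $CN(\log d/d)^{\sigma/2}$, which tends to zero.

For (ii), let $a,x\in\R^d/2\pi\Z^d$ and
\[ H(a,x)=\sum_{l=1}^N\big(1-\eps\cos(\xi_l\cdot a+\varphi_l)\big)U_l(x). \]
Its expectation is $G(a,x)=-\Gamma(x-a)$, where
\[ \Gamma(h)=\mathbb E\cos(\xi_1\cdot h)=\prod_{j=1}^d\cos^2(h_j/2)\le e^{-|h|^2/4}\qquad\text{for }h\in[-\pi,\pi]^d. \]
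For $|e|\le1$, the variable $\xi_1\cdot e$ is subgaussian with an absolute constant. So the derivatives of $\Gamma$ up to order three are bounded, and $G$ is a well with an absolute constant. Let $\eta\le1$ be given by Lemma \ref{l:stable}.

Fix $(a,x)$, a unit vector $e=(e',e'')\in\R^{2d}$ and $j\le2$. Then $\partial_e^jH(a,x)$ is the average of $N$ independent variables bounded by $C\eps^{-1}(1+|\xi_l\cdot e'|^2+|\xi_l\cdot e''|^2)$. Bernstein's inequality for subexponential variables \cite[Theorem 2.8.1]{V} gives
\[ \mathbb P\big(|\partial_e^j(H-G)(a,x)|>\eta/2\big)\le2e^{-cN}, \]
where $c>0$ depends only on $\eps$. As a function of $(a,x,e)$, the quantity $\partial_e^j(H-G)$ has Lipschitz constant at most $C\eps^{-1}d^{3/2}$. The set of all $(a,x,e)$ has a $d^{-2}$-net with at most $e^{Cd\log d}$ points. Since $N/(d\log d)\to\infty$, we get $\norm{H-G}_{C^2}\le\eta$ with probability tending to one.

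By Lemma \ref{l:stable}, every $\bar x$ is the minimum point of some $H(a,\cdot)$, and the minimum value is within $\eps$ of $-1$. We take $w_0=-H(a,\bar x)$ and $w_l=1-\eps\cos(\xi_l\cdot a+\varphi_l)$.
\end{proof}

We will use the following observation. If $B$ is a square matrix with $\sum_j|B_{jl}-\mathrm{Id}_{jl}|\le\eps$ for every $l$, and $|w_l-1|\le\eps$, then a Neumann series gives numbers $a_j$ with
\begin{equation}\label{e:weights}
\sum_ja_jB_{jl}=w_l\quad\text{for all }l,\qquad |a_j-1|\le\frac{2\eps}{1-\eps}\le3\eps .
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{t:hom}}]
Apply Proposition \ref{p:waves}. Let $n=d+1$, write points as $(x,s)\in\R^d\times\R$, and add the vector $\xi_0=\theta_0=e_n$ to the list. For $0\le j\le N$, choose a smooth positive even homogeneous kernel $K^j$ concentrated near the directions $\pm\theta_j$. We normalize it so that the symbol $-p_j$ of its operator satisfies $p_j(\xi_l)\approx|\theta_j\cdot\xi_l|^\sigma$ for all $l$. If the approximation is good enough, then by (i) the observation applies to $B_{jl}=p_j(\xi_l)$.

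For each $\bar x$, take $w$ from \eqref{e:touch}, take $a$ from \eqref{e:weights}, and put $K_a=\sum_ja_jK^j$. This family is admissible and $K_a\le\frac{1+3\eps}{1-3\eps}K_{a'}$.

Let $f(s)$ be smooth and $2\pi$-periodic, with mean zero and equal to one in $[-1,1]$. Let $q$ be a smooth periodic solution of $(-\partial_s^2)^{\sigma/2}q=f$. We define
\[ u_k(x,s)=-q(s)-k^{-\sigma}\sum_{l=1}^NU_l(kx). \]
For $|s|\le1$ we have $L_au_k=w_0+\sum_lw_lU_l(kx)$. By \eqref{e:touch}, $Iu_k=0$ in $B_1$. By scaling, $u_k$ and $\D u_k$ are bounded independently of $k$. By (i) the frequencies $\pm\xi_l$ are distinct, so $\sum_lU_l$ is not constant. Hence $\norm{u_k}_{C^{\sigma+\alpha}(B_{1/2})}\ge ck^\alpha$ for large $k$. It remains to rename $\eps$.
\end{proof}

\section{Singular solutions of differential equations}\label{s:pde}

We now let the amplitude of the waves depend on one more variable. This creates an error, which we remove with a polynomial in further variables.

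\begin{proof}[{\bf Proof of Theorem \ref{t:pde}}]
Apply Proposition \ref{p:waves} and define, for $X\in\R^N$,
\[ V(X)=(-1)^{\sigma/2}\sum_{l=1}^NU_l\Big(\sum_{j=1}^NX_j\theta_j\Big). \]
Then $\partial_j^\sigma V=\sum_l|\theta_j\cdot\xi_l|^\sigma U_l$. We use \eqref{e:touch} and \eqref{e:weights}, with $B_{jl}=|\theta_j\cdot\xi_l|^\sigma$ for $1\le j,l\le N$, and we put $a_0=w_0$. Thus for every $\bar X$ there are $a_0,\dots,a_N\in[1-3\eps,1+3\eps]$ such that
\begin{equation}\label{e:V}
a_0+\sum_{j=1}^Na_j\partial_j^\sigma V\ge0\quad\text{in }\R^N,\qquad\text{with equality at }\bar X .
\end{equation}

Let $Z\subset(-1,1)$ be compact and nowhere dense, with $|Z|\ge2(1-\eps)$. Choose disjoint closed intervals $J_l\subset(-1,1)\setminus Z$ whose set of accumulation points is $Z$, with $0<|J_l|\le2^{-l}\operatorname{dist}(J_l,Z)$. Their union has density zero at every point of $Z$. Let $A_l\ge0$ be smooth, supported in $J_l$, with maximum one. Let $w$ be a $\sigma$-fold primitive of $\sum_lA_l$. The density condition implies that $w^{(\sigma)}$ exists and equals $\sum_lA_l$ at every point. We put
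\[ v(s,X)=w(s)+\sum_lk_l^{-\sigma}A_l(s)V(k_lX),\qquad
f(s,X)=\sum_lk_l^{-\sigma}A_l^{(\sigma)}(s)V(k_lX). \]
We take the numbers $k_l$ so large that $\sum_lk_l^{-1}\norm{A_l}_{C^{\sigma+2}}$ is very small. Then $v\in C^{\sigma-1,1}$ and, since $\sigma\ge3$, $\norm{f}_{C^2}\le1$. For any weights as in \eqref{e:V},
\begin{equation}\label{e:v}
a_0\partial_s^\sigma v+\sum_ja_j\partial_j^\sigma v
=\sum_lA_l(s)\Big(a_0+\sum_ja_j(\partial_j^\sigma V)(k_lX)\Big)+a_0f\ \ge\ a_0f .
\end{equation}
At most one $A_l$ is nonzero at a given $s$. So we can choose the weights to have equality at any prescribed point.

Write $p=(s,X)\in(-1,1)^{N+1}$. Let $P_1,\dots,P_{N+3}$ be the constant $1$, the coordinates of $p$, and $|p|^2$. Given $\bar p$, choose weights with equality in \eqref{e:v} at $\bar p$, and expand
\[ a_0\big(|p-\bar p|^2-f(\bar p)-\nabla f(\bar p)\cdot(p-\bar p)\big)=\sum_he_hP_h(p). \]
Then $a_0f+\sum_he_hP_h\ge0$, with equality at $\bar p$. Moreover $|e_h|\le C_1$, with $C_1$ independent of $\bar p$. We introduce new variables $z_h,z_h'$ and define
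\[ u=v(p)+\frac{C_1}{\eps\,\sigma!}\sum_hP_h(p)\big(z_h^\sigma-(z_h')^\sigma\big). \]
The operator attached to $\bar p$ has weights $a_0,\dots,a_N$ in the variables $p$, weight $1+\eps e_h/C_1$ in $z_h$, and weight $1$ in $z_h'$. Derivatives of order $\sigma$ in $p$ annihilate $P_h$. So this operator, applied to $u$, gives the left hand side of \eqref{e:v} plus $\sum_he_hP_h$. The result is nonnegative in $Q$ and vanishes where $p=\bar p$. Thus the infimum over $\bar p$ is zero at every point.

Finally, $\partial_s^\sigma u=\sum_lA_l+f$ is discontinuous wherever $s\in Z$. It remains to rename $\eps$.
\end{proof}

\section{Outline of the strategy: the discrete case}\label{s:outline}

From now on $\delta$ is not monotone, and $n\ge1$ and $\sigma\in(0,r)$ are arbitrary. We write
\[ \mathcal I=\{\pm1,\dots,\pm m\},\qquad \mathcal I_+=\{i\in\mathcal I:c_i>0\},\qquad P=\sum_{i\in\mathcal I_+}c_i . \]
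The weights with $i\ne0$ add up to $|c_0|$, and one of them is negative. Hence
\begin{equation}\label{e:P}
P>|c_0| .
\end{equation}
This is the only consequence of non-monotonicity that we will use.

To see its effect, replace $\R^n$ by a large finite group. Let $U=-\mathbf 1_S$, where $S$ is a sparse random set. For each point $a$ we want a measure in $y$ for which the average of $\delta U(x,y)$ is smallest at $x=a$. We take the uniform measure on those $y$ such that $a+iy\in S$ for all $i\in\mathcal I_+$. The other points $x+iy$ seldom belong to $S$, so the average is close to
\[ |c_0|\mathbf 1_S(x)-P\,\mathbf 1_{\{a\}}(x). \]
By \eqref{e:P}, this is negative at $a$, even when $a\in S$. It is nonnegative everywhere else.

In section \ref{s:profile} we make a smooth version of $U$. In section \ref{s:adding} we superpose copies of it at very different scales. Each copy is handled by the part of the kernel that lives at its own scale. The amplitudes of the copies can be chosen freely, as long as they are small in $L^1$. In section \ref{s:final} we use this freedom to destroy the continuity of $L_0u$.

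\section{A negative weight gives a periodic solution}\label{s:profile}

\begin{lemma}\label{l:set}
Let $0<\eta<1$. For every large prime $p$ there is a set $S\subset Z_p:=(\Z/p\Z)^n$ with the following property. For all $z\in Z_p$ and all nonempty $J\subset\mathcal I$, the set
\[ \{y\in Z_p:z+jy\in S\text{ for all }j\in J\} \]
is nonempty, and the uniform probability measure $\nu_{z,J}$ on it satisfies
\[ \nu_{z,J}\{y:z'+iy\in S\}\le4\eta\qquad\text{for all }(z',i)\in(Z_p\times\mathcal I)\setminus(\{z\}\times J). \]
\end{lemma}

\begin{proof}
Put each point in $S$ independently with probability $\eta$. Fix $z,J,z',i$ as in the statement. For $p>2m$, the maps $y\mapsto z+jy$, $j\in J$, and $y\mapsto z'+iy$ are bijections, and any two of them agree for at most one $y$. So the number of $y$ with $z+jy\in S$ for all $j\in J$ has expectation $\eta^{|J|}p^n+O(1)$. The number of those that also have $z'+iy\in S$ has expectation $\eta^{|J|+1}p^n+O(1)$.

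Adding or removing one point of $S$ changes each number by at most $2m+1$. By the bounded differences inequality \cite{McD}, outside an event of probability $Ce^{-cp^n}$, the first number is at least $\frac12\eta^{|J|}p^n$ and the second is at most $2\eta^{|J|+1}p^n$. There are only $O(p^{2n})$ choices of $z,J,z',i$, so some $S$ works for all of them.
\end{proof}

We fix a smooth function $\beta$ with $0\le\beta\le1$, supported in $B_{1/10}$, whose maximum $\beta(0)=1$ is unique and nondegenerate. From now on $\T=\R^n/\Z^n$.

\begin{lemma}\label{l:measures}
There are a smooth function $U$ on $\T$ and finite nonnegative measures $\mu_a$ on $\T$ such that
\[ G_1(a,x)=\int_\T\delta U(x,y)\dd\mu_a(y) \]
is a well and $G_1(a,a)=-1$. Locally in $a$, the measure $\mu_a$ is a finite sum of point masses whose weights and positions are smooth in $a$.
\end{lemma}

\begin{proof}
We work in $\R^n/p\Z^n$, which contains $Z_p$, and rescale at the end. Let $S$ be given by Lemma \ref{l:set}, and let
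\[ U(x)=-\sum_{z\in S}\beta(x-z). \]
Below, $O(\eta)$ denotes a smooth function of $(a,x)$ whose $C^2$ norm is at most $C\eta$, with $C$ independent of $\eta$, $p$ and $S$.

For $y\in Z_p$ we have $U(x+iy)=-\sum_{z'\in Z_p}\mathbf 1_S(z'+iy)\beta(x-z')$. The bumps have disjoint supports. So Lemma \ref{l:set} gives, for $i\in\mathcal I$,
\begin{equation}\label{e:legs}
\int U(x+iy)\dd\nu_{z,J}(y)=-\mathbf 1_J(i)\,\beta(x-z)+O(\eta).
\end{equation}
In particular,
\begin{equation}\label{e:type1}
\int\delta U(x,y)\dd\nu_{z,\mathcal I_+}(y)=|c_0|\sum_{z'\in S}\beta(x-z')-P\beta(x-z)+O(\eta).
\end{equation}

Next, fix a positive $j\in\mathcal I_+$. For each $a$, the equation $je=-a$ has $j^n$ solutions $e$ in the torus, and they are locally affine in $a$. Let $\nu'_a$ be the average of the translates of $\nu_{0,\{j\}}$ by these solutions. Applying \eqref{e:legs} at the points $x+ie$, we get
\begin{equation}\label{e:type2}
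\int\delta U(x,y)\dd\nu'_a(y)=|c_0|\sum_{z'\in S}\beta(x-z')-c_j\beta(x-a)+O(\eta).
\end{equation}

The term $-c_j\beta(x-a)$ is the one we want. We use \eqref{e:type1} to cancel the positive bump that may interfere with it. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to one in $B_{1/5}$ and supported in $B_{1/3}$. By \eqref{e:P}, the number $s=|c_0|/(P-|c_0|)$ is positive. We define
\[ \mu_a=\nu'_a+s\sum_{z\in S}\chi(a-z)\,\nu_{z,\mathcal I_+}. \]
At most one term of the sum is nonzero. Hence $\int\delta U(x,y)\dd\mu_a(y)=G_0(a,x)+O(\eta)$, where
\begin{align*}
G_0(a,x)&=-c_j\beta(x-a)+\sum_{z\in S}\omega_z(a)\beta(x-z),\\
\omega_z(a)&=|c_0|\big(1-\chi(a-z)\big)+s|c_0|\sum_{z'\in S\setminus\{z\}}\chi(a-z').
\end{align*}
We have $\omega_z\ge0$, and $\omega_z(a)=0$ when $|a-z|\le1/5$. Therefore $G_0(a,a)=-c_j$ and
\[ G_0(a,x)-G_0(a,a)\ge c_j\big(1-\beta(x-a)\big). \]
So $G_0$ is a well whose constant does not depend on $\eta$, $p$ or $S$.

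We choose first $\eta$ small and then $p$ large. By Lemma \ref{l:stable}, after a smooth change of the parameter $a$, the function $\int\delta U\dd\mu_a$ is a well that is negative on the diagonal. We divide $\mu_a$ by the absolute value of the minimum, and we rescale the torus.
\end{proof}

Now we turn these measures into admissible kernels. It will be important that their mass does not depend on $a$.

\begin{prop}\label{p:profile}
There are a smooth function $U$ on $\T$, constants $R,M>0$, and a smooth function $\kappa_a(y)\ge0$ of $(a,y)\in\T\times\R^n$, even in $y$ and supported in $1<|y|<R$, such that $\int\kappa_a(y)\dd y=M$ for all $a$ and
\[ G(a,x)=\int_{\R^n}\delta U(x,y)\big(|y|^{-n-\sigma}+\kappa_a(y)\big)\dd y \]
is a well with $G(a,a)=-1$.
\end{prop}

\begin{proof}
Take $U$ and $\mu_a$ from Lemma \ref{l:measures}. Let $M_1=2\max_a\mu_a(\T)$, let $\pi_0$ be the unit mass at the origin of $\T$, and let $\rho_h$ be a smooth nonnegative mollifier on $\T$. For $t\in[1/2,2]$ we put
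\[ \mu^h_{a,t}=\rho_h*\big(t\mu_a+(M_1-t\mu_a(\T))\pi_0\big). \]
This is a smooth nonnegative density of mass $M_1$. Since $\delta U(x,0)=0$,
\[ G^h(a,t,x):=hL_0U(x)+\int_\T\delta U(x,y)\mu^h_{a,t}(y)\dd y\longrightarrow t\,G_1(a,x) \]
in $C^2$ with respect to $(a,t,x)$ as $h\to0$.

For small $h$, Lemma \ref{l:stable} shows that $G^h(a,t,\cdot)$ has a unique, nondegenerate minimum point $X^h(a,t)$. By implicit differentiation, $X^h(a,t)\to a$ and $\min G^h(a,t,\cdot)\to-t$ in $C^1$ with respect to $(a,t)$. So there is a smooth function $t(a)$, close to $1$ in $C^1$, for which the minimum equals $-1$. The map $a\mapsto X^h(a,t(a))$ is $C^1$ close to the identity, and we use it as the new parameter. We obtain densities $\tilde\mu_a$ of mass $M_1$ such that $hL_0U+\int_\T\delta U\,\tilde\mu_a\dd y$ is a well with value $-1$ on the diagonal.

Choose $R$ and an even smooth $\zeta\ge0$, supported in $1<|y|<R$, with $\sum_{z\in\Z^n}\zeta(y+z)=1$. The function $\delta U(x,y)$ is even and periodic in $y$. So it suffices to put $\kappa_a(y)=\frac1{2h}\zeta(y)\big(\tilde\mu_a(y)+\tilde\mu_a(-y)\big)$ and to replace $U$ by $hU$.
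\end{proof}

We keep $U$, $\kappa$, $R$, $M$ and $G$ fixed for the rest of the paper.

\section{Adding oscillations}\label{s:adding}

For a positive integer $k$ and $\theta\in\T$, let
\[ T_{k,\theta}f(x)=\int_{\R^n}\delta f(x,y)\,k^{n+\sigma}\kappa_\theta(ky)\dd y . \]
We consider operators
\begin{equation}\label{e:La}
L_a=L_0+\sum_{j=0}^lT_{k_j,\theta_j(a)},\qquad a\in\T,
\end{equation}
where $k_0=1$, $k_{j+1}>Rk_j$, and the maps $\theta_j:\T\to\T$ are smooth. The added kernels are supported in the disjoint annuli $1/k_j<|y|<R/k_j$. So these families are admissible, with constants independent of $l$, $k_j$ and $\theta_j$.

We say that a smooth function $u$ on $\T$ and a family \eqref{e:La} form a \emph{regular pair} if $L_au(x)$ is a well. We then write $b(a)=-L_au(a)$, so that
\[ \inf_a\big(L_au+b(a)\big)=0\qquad\text{in }\R^n . \]
Proposition \ref{p:profile} gives an initial regular pair, with $u=U$, $l=0$, $\theta_0(a)=a$ and $b=1$.

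Let $\tilde\kappa_a$ be the kernel of $L_a-L_0$. Separating the term $i=0$ in \eqref{e:delta}, we write $L_a=\mathcal Q+S_a$, where
\[ \mathcal Q=L_0-|c_0|M\sum_{j=0}^lk_j^\sigma,\qquad S_af(x)=\sum_{i\ne0}c_i\int f(x+iy)\tilde\kappa_a(y)\dd y . \]
The operator $\mathcal Q$ does not depend on $a$, and $S_a$ is a convolution with a smooth function.

The symbol of $\mathcal Q$ is $-(c|\xi|^\sigma+M')$ with $c,M'>0$. Let $g$ be its fundamental solution on $\T$. The Fourier coefficients of $g$ are the values on the lattice of a smooth symbol of order $-\sigma$. The kernel of such a symbol is smooth away from the origin, decays rapidly, and is $O(|x|^{\sigma'-n})$ for every $0<\sigma'<\min(\sigma,n)$, see \cite[Chapter VI, \S4]{St}. By periodization,
\begin{equation}\label{e:g}
g\in L^1(\T)\cap C^\infty(\T\setminus\{0\}).
\end{equation}

\begin{prop}\label{p:add}
Given a regular pair and $\eps>0$, there is $\eta>0$ with the following property. Let $A>0$ be smooth on $\T$, with $\norm{A}_{L^1}\le\eta$. Then, for all large integers $k$, the function
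\[ u'(x)=u(x)+(g*A)(x)+k^{-\sigma}A(x)U(kx) \]
belongs to a regular pair with frequencies $k_0,\dots,k_l,k$ such that
\begin{equation}\label{e:close}
|\theta_j'(a)-\theta_j(a)|\le\eps\quad(0\le j\le l),\qquad |b'(a)-b(a)|\le\eps .
\end{equation}
\end{prop}

\begin{proof}
Let $w=g*A$. The function $S_aw(x)$ has $C^2$ norm at most $C\norm{w}_{L^1}\le C\eta$ in $(a,x)$, where $C$ depends only on the given pair. For small $\eta$, Lemma \ref{l:stable} gives a diffeomorphism $Y$ of $\T$ such that
\[ W(a,x)=L_{Y(a)}u(x)+S_{Y(a)}w(x) \]
is a well. By decreasing $\eta$, we make $Y(a)-a$ and $W(a,a)+b(a)$ uniformly as small as we wish. Since $\mathcal Qw=A$, we have $L_{Y(a)}(u+w)=W(a,\cdot)+A$.

Now fix $A$, and treat $\phi=kx$ as an independent variable. A change of variables gives
\[ (L_{Y(a)}+T_{k,\theta})u'(x)=H_k(a,\theta;x,kx), \]
where, for $a,\theta,x,\phi\in\T$,
\begin{align*}
H_k(a,\theta;x,\phi)={}&W(a,x)+A(x)+T_{k,\theta}(u+w)(x)\\
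&+\int\sum_ic_iA(x+iy/k)\,U(\phi+iy)\,\big(|y|^{-n-\sigma}+\kappa_\theta(y)\big)\dd y\\
&+k^{-\sigma}\int\sum_ic_iA(x+iy)\,U(\phi+iky)\,\tilde\kappa_{Y(a)}(y)\dd y .
\end{align*}

We let $k\to\infty$. The term $T_{k,\theta}(u+w)$ is $O(k^{\sigma-r})$ and the last line is $O(k^{-\sigma})$. The sum in the second line is the difference $\delta$ of the smooth function $A(x)U(\phi)$ with increment $(y/k,y)$. It is therefore bounded by $C\min(|y|^r,1)$. For each $y$, it converges to $A(x)\delta U(\phi,y)$ uniformly in $(x,\phi)$. The same statements hold for derivatives in $(a,\theta,x,\phi)$. Thus $H_k$ converges in $C^2$ to
\[ H(a,\theta;x,\phi)=W(a,x)+A(x)\big(1+G(\theta,\phi)\big). \]
Since $\min A>0$ and $G(\theta,\theta)=-1$, the function $H$ is a well on the torus $\T\times\T$, with parameter $(a,\theta)$. Its minimum value is $W(a,a)$.

By Lemma \ref{l:stable}, for large $k$ there are diffeomorphisms $\Phi_k$ of $\T\times\T$, converging uniformly to the identity, such that $H_k(\Phi_k(a,\theta);x,\phi)$ is a well. Write $\Phi_k(a,ka)=(\hat a,\hat\theta)$ and define
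\[ L'_a=L_{Y(\hat a)}+T_{k,\hat\theta}. \]
This family has the form \eqref{e:La}, and $L_a'u'(x)=H_k(\Phi_k(a,ka);x,kx)$. The distance from $(x,kx)$ to $(a,ka)$ is at least $|x-a|$, so $L_a'u'(x)$ is a well. Finally, $\theta_j'(a)=\theta_j(Y(\hat a))$ for $j\le l$, and $\hat a\to a$ and $b'(a)\to-W(a,a)$ uniformly. This gives \eqref{e:close}.
\end{proof}

We apply the proposition with an amplitude concentrated near one point.

\begin{lemma}\label{l:bump}
There are constants $C_*,c_*>0$, depending only on $n$, $\sigma$, $\delta$, $\beta$ and $U$, with the following property. Given a regular pair, a ball $B\subset\T$, $t\in(0,1]$ and $\eps>0$, there is a regular pair with one more frequency that satisfies \eqref{e:close} and for which $v=u'-u$ satisfies
\[ |v|\le\eps,\qquad \D v\le C_*t\,\mathbf 1_B+\eps,\qquad \norm{\D v}_{L^1(\T)}\le\eps,\qquad \osc_BL_0u'\ge c_*t . \]
\end{lemma}

\begin{proof}
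The third estimate follows from the second after shrinking $B$ and $\eps$. So we only prove the other three. Let $x_0$ be the center of $B$. For small $s<t$ we take
\[ A(x)=t\,\beta\Big(\frac{x-x_0}s\Big)+s,\qquad w=g*A . \]
As $s\to0$, we have $\norm{A}_{L^1}\to0$. The Fourier coefficients satisfy $\sum_\xi|\hat A(\xi)|\le Ct$, with $C$ independent of $s$, because $\hat\beta$ decays rapidly.

Since $\psi\ge0$, the value of $\D$ on the exponential of frequency $\xi$ is the symbol $c|\xi|^\sigma$ of $-L_0$. Hence
\[ \D w\le\sum_\xi\frac{c|\xi|^\sigma}{c|\xi|^\sigma+M'}\,|\hat A(\xi)|\le Ct, \]
and this constant does not depend on the pair. By \eqref{e:g}, as $s\to0$ we have $w\to0$ uniformly in $\T$, and in $C^r$ outside any neighborhood of $x_0$. So $\D w\to0$ uniformly outside $B$. We fix $s$ so small that Proposition \ref{p:add} applies, $|w|\le\eps/2$ in $\T$, and $\D w\le\eps/2$ outside $B$.

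Let $v_k=k^{-\sigma}A(x)U(kx)$. The computation in the previous proof gives, uniformly in $x$ as $k\to\infty$,
\[ \D v_k(x)=A(x)(\D U)(kx)+o(1),\qquad L_0v_k(x)=A(x)(L_0U)(kx)+o(1). \]
We may assume that $s\sup\D U<\eps/2$. Then the first two estimates hold for $v=w+v_k$ when $k$ is large.

For the last one, we evaluate $L_0u'=L_0(u+w)+L_0v_k$ at two points within distance $\sqrt n/k$ of $x_0$ at which $(L_0U)(kx)$ takes its extreme values. This gives
\[ \osc_BL_0u'\ge t\osc_\T L_0U-o(1). \]
The function $U$ is not constant, because $G(a,a)=-1$. So $L_0U$ is not constant either, and we take $c_*=\frac12\osc_\T L_0U$.
\end{proof}

\section{Loss of regularity}\label{s:final}

We first show that the constants $b(a)$ can be absorbed into the values of the solution far from $B_1$.

\begin{lemma}\label{l:constants}
There is $q\in C_c^\infty(\R^n)$ with the following property. Let $K_a$ be an admissible family with $K_a(y)=|y|^{-n-\sigma}$ for $|y|\ge R$, and let $b(a)\in[1/2,3/2]$. Then there is an admissible family $K_a^*$, whose constants depend only on those of $K_a$ and on $n,\sigma,\delta,R$, such that
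\[ L_a^*q=b(a)\quad\text{in }B_1, \]
and $L_a^*f=L_af$ for every continuous $\Z^n$-periodic $f$ with $\D f$ finite.
\end{lemma}

\begin{proof}
Choose $\tau_1,\dots,\tau_m\in(0,1/4)$ with $\sum_{i=1}^mc_i\tau_ii^{-n}\ne0$. Let $N$ be so large that the points $\pm Ne_1/i$, $1\le i\le m$, are at distance more than $R+30$ from each other and from the origin. Let $\chi_i$ be an even smooth cutoff with values in $[0,1]$, equal to one in $B_2(\pm Ne_1/i)$ and supported in $B_3(\pm Ne_1/i)$. We define
\begin{align*}
\rho_a(y)&=\sum_{i=1}^m\chi_i(y)\big(|y|^{-n-\sigma}-b(a)\tau_iN^{-n-\sigma}\big),\\
K_a^*(y)&=K_a(y)-\rho_a(y)+\tfrac12\rho_a(y+10e_1)+\tfrac12\rho_a(y-10e_1).
\end{align*}
For large $N$ we have $\rho_a\ge0$, and $K_a^*$ is admissible. We have only moved mass by integer vectors, so the action on periodic functions does not change.

Let $q$ be supported in $B_1(Ne_1)$, and let $x\in B_1$. Then $q(x)=0$. If $q(x+iy)\ne0$, then $y\in B_2(Ne_1/i)$, where $K_a^*=b(a)\tau_{|i|}N^{-n-\sigma}$. Hence
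\[ L_a^*q(x)=2\,b(a)\,N^{-n-\sigma}\sum_{i=1}^mc_i\tau_ii^{-n}\int q , \]
and it remains to choose the value of $\int q$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:wild}}]
(a) For each $j\ge1$, let $Z_j\subset\T$ be closed and nowhere dense, with $|Z_j|\ge1-2^{-j}$. Choose a sequence of disjoint closed balls in $\T\setminus Z_j$ such that every open set meeting $Z_j$ contains one of them. Give these balls the height $2^{-j}$. We list the balls for all $j$ in one sequence $B^l$, $l\ge1$, with heights $t_l$. Then
\begin{equation}\label{e:balls}
\sum_lt_l\mathbf 1_{B^l}\le1 .
\end{equation}

Starting from the initial pair, we apply Lemma \ref{l:bump} successively with $B^l$, $t_l$ and $\eps_l\le2^{-l-1}$. We obtain regular pairs $(u_l,L_a^l)$, with maps $\theta_j^l$ and levels $b_l$. The function $L_0u_l$ is continuous and has oscillation at least $c_*t_l$ in $B^l$. So there is $d_l>0$ such that every function within $L^1$ distance $d_l$ of it has essential oscillation at least $c_*t_l/2$ in $B^l$. At each step we take $\eps_l$ small enough to ensure that $\sum_{l'>l}\eps_{l'}\le d_l$ for every $l$.

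The functions $u_l$ converge uniformly to a continuous periodic function $u_\infty$. By \eqref{e:close}, the maps $\theta_j^l$ and the levels $b_l$ converge uniformly, and $b=\lim b_l$ takes values in $[1/2,3/2]$. So the kernels of $L_a^l$ converge pointwise to the admissible family
\[ K_a(y)=|y|^{-n-\sigma}+\sum_{j=0}^\infty k_j^{n+\sigma}\kappa_{\theta_j(a)}(k_jy),\qquad\theta_j=\lim_l\theta_j^l . \]
By \eqref{e:balls}, at every point $x$,
\[ \D U(x)+\sum_{l\ge1}\D(u_l-u_{l-1})(x)\le\sup\D U+C_*+1 . \]
Hence $\D u_\infty$ is bounded. By dominated convergence, $L_a^lu_l(x)\to L_au_\infty(x)$ for every $a$ and every $x$. It follows that
\[ L_au_\infty(x)+b(a)\ge0\quad\text{for all }a,x,\qquad L_au_\infty(a)+b(a)=0 . \]
By Lemma \ref{l:constants}, $u=u_\infty+q$ satisfies $\inf_aL_a^*u=0$ at every point of $B_1$.

We also have $\norm{L_0u_\infty-L_0u_l}_{L^1}\le d_l$. So the essential oscillation of $L_0u_\infty$ in $B^l$ is at least $c_*t_l/2$. Therefore it is at least $c_*2^{-j-1}$ in every neighborhood of every point of $Z_j$. The union of the sets $Z_j$ has full measure, and $L_0q$ is smooth. This proves the statement about the oscillation. If $u$ were $C^{\sigma+\alpha}$ in some ball, then $L_0u$ would be continuous there, which is impossible.

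(b) Let $g$ be the fundamental solution associated with the initial pair. Its Fourier coefficients are negative, and they are not summable because $\sigma\le n$. Evaluating the Fej\'er means at the origin shows that $g$ is not bounded. Let
\[ \tilde A_s=s^{-n}\beta(x/s)+1,\qquad A_s=\tilde A_s/\|g*\tilde A_s\|_{L^\infty},\qquad w_s=g*A_s . \]
As $s\to0$, the function $g*\tilde A_s$ converges in $L^1$ to $(\int\beta)g$ plus a constant, so its supremum norm tends to infinity. Thus $\norm{A_s}_{L^1}\to0$ and $\norm{w_s}_{L^\infty}=1$. By \eqref{e:g}, $w_s\to0$ uniformly outside any neighborhood of the origin in $\T$.

We apply Proposition \ref{p:add} with $\eps=1/2$, and with $k$ so large that $|k^{-\sigma}A_s(x)U(kx)|\le s$. Then we apply Lemma \ref{l:constants}. The resulting smooth solutions differ from $U+q+w_s$ by at most $s$. So they are uniformly bounded, and they are not equicontinuous at the origin. The constants in \eqref{e:kernels} do not depend on $s$.
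\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
If $\delta$ is not monotone, then (i) fails by Theorem \ref{t:wild}(a).

If $\delta$ is monotone, then $\sigma<2$ and
\[ L_au(x)=\int_{\R^n}\delta_2u(x,y)\tilde K_a(y)\dd y,\qquad \tilde K_a(y)=\sum_{i=1}^mc_ii^{-n}K_a(y/i). \]
The family $\tilde K_a$ is admissible. Since these kernels are positive, a solution in our sense is a viscosity solution. Theorem 1.1 in \cite{CS2} states that bounded viscosity solutions in $B_1$ of a Bellman equation built from $\delta_2$, with even kernels that satisfy \eqref{e:kernels} for $j\le2$, obey the estimate \eqref{e:EK}. This gives (i).
\end{proof}

\begin{remark}
The kernels in Theorem \ref{t:wild} are not homogeneous. For $\sigma\le2$ this is unavoidable, since \eqref{e:EK} holds for homogeneous kernels. Their ellipticity ratio depends on $n$, $\sigma$ and $\delta$, and we do not claim that it is small.
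\end{remark}

\begin{remark}
In Theorems \ref{t:hom} and \ref{t:pde} the operators are as close to each other as we wish, but the dimension is large. We have not determined the least dimension in which a concave uniformly elliptic differential equation of order four has singular solutions.
\end{remark}

\end{document}
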